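\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}
\newcommand{\PP}{\mathfrak P}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\sm}{\smallsetminus}
\newcommand{\lang}{\longrightarrow}
\newcommand{\et}{\mathit{et}}
\newcommand{\nr}{\mathit{nr}}
\newcommand{\Frob}{\mathit{Frob}}
\newcommand{\freeprod}{\mathop{\mbox{\Large$*$}}\limits}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
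\newtheorem{remarks}[theorem]{Remarks}

\title{\bf\boldmath A short proof of Schmidt's $K(\pi,1)$-theorem\\ for marked arithmetic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_S^T(k)(p)$ be the pro-$p$ Galois group of a global field $k$ with ramification restricted to $S$ and complete splitting at $T$. A.~Schmidt showed that, after a finite enlargement of $S$ which avoids a given set of density zero, this group has cohomological dimension~$2$, computes the \'etale cohomology of the marked curve, and contains the free product of the local groups at the original places of $S$. We give a short proof of the full theorem. The theory of mild pro-$p$-groups is replaced by one induction along a long exact cohomology sequence. The arithmetic part is a single construction of two characters, which works whether or not $k$ contains the $p$-th roots of unity.
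\end{abstract}

\section{Introduction}

Let $k$ be a global field and $p\neq\mathrm{char}(k)$ a prime number. For disjoint finite sets of places $S$ and $T$, write $k_S^T(p)$ for the largest $p$-extension of $k$ in which only places of $S$ ramify and all places of $T$ split completely, and put
\[
G_S^T(k)(p)=G(k_S^T(p)|k).
\]
Let $X$ be $\Spec(\mathcal O_k)$ if $k$ is a number field, and the smooth projective curve with function field $k$ otherwise.

When $S$ misses the places above $p$, the classical methods say little about the cohomological dimension of this group. J.~Labute \cite{La} used mild pro-$p$-groups to produce tame examples of dimension~$2$ over $\Q$. Building on this, A.~Schmidt \cite{kpi1,marked} proved the following theorem (\cite{marked}, Theorem~1.1) for odd $p$. The ingredient needed for $p=2$ was supplied by Labute and J.~Min\'a\v c \cite{LM}.

\begin{theorem}\label{main}
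Let $k$ be a global field and $p\neq\mathrm{char}(k)$ a prime number. If $p=2$, assume that $k$ has no real place. Suppose that $S$, $T$, $\M$ are pairwise disjoint sets of places, the first two finite and the third of Dirichlet density zero. Then one can find a finite set $S_0$ of places outside $S\cup T\cup\M$ for which $G=G_{S\cup S_0}^T(k)(p)$ has the following properties.
\begin{itemize}
\item[\rm(i)] $\cd G=2$, and the cup-product $H^1(G,\F_p)\otimes H^1(G,\F_p)\to H^2(G,\F_p)$ is onto.
\item[\rm(ii)] For each $\p\in S\cup S_0$, the local extension $k_{S\cup S_0}^T(p)_\p$ is the maximal $p$-extension $k_\p(p)$ of $k_\p$.
\item[\rm(iii)] The local groups at $S$ induce an isomorphism from the free pro-$p$-product
\[
\freeprod_{\p\in S(k_{S_0}^{S\cup T}(p))}G(k_\p(p)|k_\p)\ \stackrel{\sim}{\lang}\ G\big(k_{S\cup S_0}^T(p)\,|\,k_{S_0}^{S\cup T}(p)\big).
\]
\item[\rm(iv)] The Hochschild--Serre edge maps
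\[
H^i(G,M)\lang H^i_\et(X\sm(S\cup S_0),T,M)
\]
to the cohomology of the marked curve (see section~\ref{marksec}) are bijective for all $i\geq0$ and all discrete $p$-primary torsion $G$-modules $M$.
\end{itemize}
\end{theorem}

The purpose of this paper is to give a simpler proof. It differs from the one in \cite{marked} in three places.

\medskip
\emph{The group theory.} Schmidt's proof rests on a cup-product criterion for cohomological dimension~$2$ (\cite{kpi1}, Theorem~5.5), which he derived from Labute's results on strongly free sequences in Lie algebras. P.~Forr\'e \cite{Fo} found a more direct approach through associative algebras and Anick's criterion, and there are generalizations by J.~G\"artner \cite{Ga} and I.~Efrat \cite{Ef}. These approaches show that a presentation of the group is mild, and then use that mild groups have dimension~$2$. In section~\ref{critsec} we prove the criterion from scratch in half a page, for all $p$, with no presentations, monomial orders or Hilbert series. The filtration we use is dual to the familiar one by powers of the augmentation ideal, but we know of no earlier occurrence of the argument.

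\emph{The choice of places.} In \cite{marked}, an auxiliary character is constructed recursively for each place of an initial set, and the case $\mu_p\subset k$ needs a second, considerably more involved construction. We use two characters in all. The cases $\mu_p\subset k$ and $\mu_p\not\subset k$ differ only in that the reciprocity law does in the first what three additional Frobenius conditions do in the second. That two auxiliary primes can suffice for mildness was observed over $\Q$ by Forr\'e and G\"artner \cite{FG}. J.~Feuerpfeil, O.~Hamza and D.~Lim \cite{FHL} prove results of this kind for number fields with $\mu_p\not\subset k$, tame $S$ and a particular set $T$.

\emph{The passage to $S\cup S_0$.} In \cite{marked}, the $K(\pi,1)$-property is carried through a chain of intermediate curves, and the free product is identified at the end. We identify the free product first. This gives (iii), (iv) and the part of (ii) concerning $S$ at the same time.

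\medskip
The overall plan remains Schmidt's. From \cite{marked} we take the ideas of marking the places of $S$ before removing them, of enlarging the marking to kill the class group, and of computing the cup-products of characters with prime conductor by their local components. The formal Lemma~\ref{edge} and the last two steps of section~\ref{proofsec} also follow that paper. None of its results is assumed. Besides the general theory of sheaves and profinite groups, we use class field theory, the Chebotarev density theorem, local and global duality, and the cohomology of free products.

\begin{remarks}
1. The set $S_0$ which we construct has at most $2(\#T'+r)+5$ elements. Here $r$ is the number of archimedean places and $T'$ is the enlargement of $S\cup T$ fixed in section~\ref{locsec}.

2. Under our assumptions, archimedean places split in every $p$-extension. They can be discarded from $S$ and $T$, and from now on ``place'' means ``non-archimedean place''. We write $\kappa(\p)$ for the residue field of $\p$ and $N(\p)$ for its order. Cohomology without specified coefficients is taken with values in $\F_p$. For an abelian group $A$, we write $A/p$ for $A\otimes\F_p$, and $A^\vee$ for the Pontryagin dual.
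\end{remarks}

\section{Cohomology of marked curves}\label{marksec}

Let $Z\subset X$ be open and nonempty, and let $T$ be a finite set of closed points of $Z$. The site of the \emph{marked curve} $Y=(Z,T)$, introduced in \cite{marked}, has as objects the \'etale $Z$-schemes of finite type in which all points above $T$ have trivial residue extension. Its coverings are the surjective families. For $T=\varnothing$ one gets ordinary \'etale cohomology. We drop the subscript $\et$.

One exact sequence describes what happens if some marked points are deleted and the marking of others is forgotten.

\begin{lemma}\label{compare}
Let $D,F\subset T$ be disjoint. Put $Y'=(Z\sm D,\,T\sm(D\cup F))$ and
\[
B^i=\bigoplus_{\p\in D}H^i(k_\p)\oplus\bigoplus_{\p\in F}H^i(\kappa(\p)).
\]
The restriction maps fit into a long exact sequence
\[
0\to H^1(Y)\to H^1(Y')\to B^1\to H^2(Y)\to H^2(Y')\to B^2\to\cdots,
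\]
which is compatible with pull-back to finite coverings of $Y$.
\end{lemma}

\begin{proof}
Exactness of sheaves on $Y$ can be tested on the usual stalks at geometric points of $Z\sm T$, together with the stalks at the points $\p\in T$. The latter are direct limits over the objects of the site with a chosen point above $\p$. The objects with no other point above $T$ are cofinal here, and their inverse limit is the henselization of $Z$ at $\p$.

Base change defines a morphism of sites $j:Y'\to Y$, which is an equivalence away from $D\cup F$. By the above description, the stalk of $R^ij_*\F_p$ at $\p$ is the ordinary \'etale cohomology of the punctured henselization if $\p\in D$, and of the henselization itself if $\p\in F$. These groups are $H^i(k_\p)$ and $H^i(\kappa(\p))$. Hence $j_*\F_p=\F_p$, and for $i\geq1$ the sheaf $R^ij_*\F_p$ is a finite sum of skyscraper sheaves at marked points, with global sections $B^i$.

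The skyscraper sheaf at $\p$ with value $A$ assigns to an object the group of maps from its fibre over $\p$ to $A$. As a functor of $A$, it is exact and right adjoint to the exact stalk functor. So it has no higher cohomology. The triangle $\F_p\to Rj_*\F_p\to\tau_{\geq1}Rj_*\F_p$ now gives the sequence. Restricting this triangle to the coverings of $Y$ gives the compatibility.
\end{proof}

Taking $D=\varnothing$ and $F=T$, we see that $H^1(Y)\subset H^1(k)$ consists of the characters which are unramified on $Z$ and locally trivial at $T$.

Put $L=k_{X\sm Z}^T(p)$. A subextension $K$ of $L|k$ defines a covering $Y_K$, namely the normalization of $Z$ in $K$, marked above $T$. If $K|k$ is infinite, the cohomology of $Y_K$ is the direct limit over the finite subextensions. The universal pro-$p$-covering is $\widetilde Y=Y_L$, and $H^1(\widetilde Y)=0$ by the maximality of $L$. The Hochschild--Serre spectral sequence
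\[
H^i\big(G(L|K),H^j(\widetilde Y)\big)\Rightarrow H^{i+j}(Y_K)
\]
therefore shows that its edge map
\begin{equation}\label{low}
\phi_i:H^i(G(L|K))\to H^i(Y_K)\quad\text{is bijective for $i\leq1$ and injective for $i=2$.}
\end{equation}
One says that $Y$ has the \emph{$K(\pi,1)$-property} if $H^j(\widetilde Y)=0$ for all $j\geq1$.

\begin{lemma}\label{edge}
Suppose that, for one subextension $K$, all $\phi_i$ are bijective. Then $Y$ has the $K(\pi,1)$-property, and the edge maps $H^i(G(L|k),M)\to H^i(Y,M)$ are bijective for all $i$ and all discrete $p$-primary torsion modules $M$.
\end{lemma}

\begin{proof}
Put $N=G(L|K)$. If $j\geq1$ were minimal with $H^j(\widetilde Y)\neq0$, the exact sequence
\[
H^j(N)\stackrel{\sim}{\to}H^j(Y_K)\to H^j(\widetilde Y)^N\to H^{j+1}(N)\stackrel{\sim}{\to}H^{j+1}(Y_K)
\]
would give $H^j(\widetilde Y)^N=0$. This is impossible for a pro-$p$-group $N$.

A finite $M$ has a filtration with quotients $\F_p$. So $H^j(\widetilde Y,M)=0$ for $j\geq1$, and the spectral sequence for $\widetilde Y\to Y$ and $M$ degenerates. The general case follows by taking filtered direct limits. These commute with the cohomology of $Y$, as every covering in the site has a finite subcovering.
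\end{proof}

\section{The cup-product criterion}\label{critsec}

For subspaces $V$ and $U$ of cohomology groups, $V\cup U$ denotes the linear span of the cup-products $v\cup u$. For odd $p$ and finitely presented groups, the following statement is due to Labute and Schmidt (\cite{La}; \cite{kpi1}, Theorem~5.5).

\begin{proposition}\label{criterion}
Let $G$ be a pro-$p$-group and $U\subset H^1(G)$ a subspace with
\[
U\cup U=0\qquad\text{and}\qquad H^1(G)\cup U=H^2(G).
\]
Then $\cd G\leq2$.
\end{proposition}

\begin{proof}
Let $C$ be the $G$-module of continuous maps $G\to\F_p$. It is coinduced, so $H^i(G,C)=0$ for $i\geq1$. Define submodules $C_n\subset C$ by
\[
C_0=0,\qquad C_{n+1}/C_n=A_n:=(C/C_n)^G.
\]
Then $C_1=\F_p$. Since $G$ is a pro-$p$-group, a submodule of finite length $n$ lies in $C_n$, and so $C=\bigcup_nC_n$. The connecting map $\partial_0:A_n=(C/C_n)^G\to H^1(G,C_n)$ is onto because $H^1(G,C)=0$.

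As $G$ acts trivially on $A_n$, the sequence $0\to C_n\to C_{n+1}\to A_n\to0$ gives the exact sequence
\begin{multline*}
H^1(G,C_{n+1})\xrightarrow{f_1}A_n\otimes H^1(G)\xrightarrow{\partial_1}H^2(G,C_n)\to H^2(G,C_{n+1})\\
\xrightarrow{f_2}A_n\otimes H^2(G)\to H^3(G,C_n)\to H^3(G,C_{n+1}).
\end{multline*}
Its maps commute with right multiplication by $x\in H^1(G)$:
\[
\partial_1(a\otimes x)=\partial_0(a)\cup x,\qquad f_2(y\cup x)=f_1(y)\cup x.
\]
We prove by induction that
\[
H^2(G,C_n)=H^1(G,C_n)\cup U.\tag{$*_n$}
\]
This is trivial for $n=0$. Assume $(*_n)$. Since $\partial_0$ is onto, $\partial_1$ maps $A_n\otimes U$ onto $H^2(G,C_n)$. By exactness, $f_2$ is injective and
\[
A_n\otimes H^1(G)=\im(f_1)+A_n\otimes U.
\]
Multiply this equation by $U$. The two hypotheses turn it into
\[
A_n\otimes H^2(G)=f_2\big(H^1(G,C_{n+1})\cup U\big).
\]
As $f_2$ is injective, $(*_{n+1})$ follows.

The last equation also shows that $f_2$ is onto for every $n$. So all maps $H^3(G,C_n)\to H^3(G,C_{n+1})$ are injective, and $H^3(G)=H^3(G,C_1)$ embeds into $H^3(G,C)=0$. For a pro-$p$-group, $H^3(G)=0$ means $\cd G\leq2$.
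\end{proof}

\section{Localization in degree two}\label{locsec}

From now on $k$, $p$, $S$, $T$ and $\M$ are as in Theorem~\ref{main}. Fix a finite nonempty set of places $T'$ which contains $S\cup T$ and all places above $p$, and which is so large that the ring of $T'$-integers is a principal ideal domain. It may meet $\M$. Let $E$ be the unit group of this ring, and choose a generator $s_\p$ of each prime $\p\notin T'$. The group $E$ is finitely generated, and
\begin{equation}\label{factor}
k^\times=E\times\bigoplus_{\p\notin T'}s_\p^{\Z}.
\end{equation}

\begin{definition}
A place $\p$ is \emph{admissible} if $\p\notin T'\cup\M$ and $N(\p)\equiv1\bmod p$. A finite nonempty set $P$ of admissible places is \emph{separating} if the map $E/p\to\prod_{\p\in P}\kappa(\p)^\times/p$ is injective.
\end{definition}

Local duality (\cite{NSW}, 7.2.6) gives $H^1(k_\p)=(k_\p^\times/p)^\vee$ and $H^2(k_\p)=\mu_p(k_\p)^\vee$. In particular there is a natural surjection $H^2(k_\p)\to\mu_p(k)^\vee$ for every place $\p$. It is bijective if $\mu_p\subset k$.

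\begin{proposition}\label{localize}
Let $S_0$ be separating and put $Y_0=(X\sm S_0,\,S\cup T)$.
\begin{itemize}
\item[\rm(a)] The map $H^1(X\sm(S\cup S_0),T)\to\bigoplus_{\p\in S}H^1(k_\p)$ is onto.
\item[\rm(b)] $H^i(Y_0)=0$ for $i\geq3$, and localization is an isomorphism
\[
H^2(Y_0)\stackrel{\sim}{\lang}\R:=\ker\Big(\bigoplus_{\p\in S_0}H^2(k_\p)\to\mu_p(k)^\vee\Big).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Put $\Sigma=S_0\cup T'$ and $Z=X\sm\Sigma$. The scheme $Z$ is affine and $p$ is invertible on it, so its cohomology with values in $\F_p$ or $\mu_p$ is that of its full profinite fundamental group (\cite{Mi}, II, 2.9). As $Z$ has trivial class group, $H^1(Z,\mu_p)=E_\Sigma/p$, where $E_\Sigma=E\times\bigoplus_{\p\in S_0}s_\p^\Z$. The theorem of Poitou and Tate (\cite{NSW}, 8.6.10) thus states that $H^i(Z)=0$ for $i\geq3$ and that the sequence
\begin{multline*}
H^1(Z)\to\bigoplus_{\p\in\Sigma}H^1(k_\p)\to(E_\Sigma/p)^\vee\\
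\to H^2(Z)\to\bigoplus_{\p\in\Sigma}H^2(k_\p)\to\mu_p(k)^\vee\to0
\end{multline*}
is exact. The maps leaving the two sums are dual to the diagonal maps.

The map $E_\Sigma/p\to\prod_{\p\in S_0}k_\p^\times/p$ is injective. Indeed, the valuations show that its kernel lies in $E/p$, and $S_0$ is separating. Dually, the summands $H^1(k_\p)$ with $\p\in S_0$ already map onto $(E_\Sigma/p)^\vee$. Likewise, the summands $H^2(k_\p)$ with $\p\in S_0$ map onto $\mu_p(k)^\vee$. In both degrees, arbitrary local classes at $T'$ can therefore be completed at $S_0$ to a family which comes from $Z$. So
\begin{equation}\label{onto}
H^i(Z)\lang\bigoplus_{\p\in T'}H^i(k_\p)\quad\text{is onto for }i=1,2.
\end{equation}
Prescribing the zero character at $T'\sm S$ gives (a).

We also see that $H^2(Z)$ injects into $\bigoplus_{\p\in\Sigma}H^2(k_\p)$, so that the kernel of \eqref{onto} for $i=2$ is $\R$. Hence Lemma~\ref{compare}, with $D=T'$ and $F=\varnothing$, proves (b) for the curve $Y_1=(X\sm S_0,T')$ in place of $Y_0$.

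Apply the lemma to $Y_1$ once more, with $D=\varnothing$ and $F=T'\sm(S\cup T)$. Finite fields have cohomological dimension~$1$, so $H^i(Y_1)\to H^i(Y_0)$ is onto for $i\geq2$. The localization map of $H^2(Y_1)$ factors through this surjection, and (b) follows for $Y_0$.
\end{proof}

\section{Two auxiliary characters}\label{auxsec}

We write $x_\p$ for the restriction of a cohomology class $x$ to $k_\p$. A character $\eta\in H^1(k)$ is called \emph{inert} at $\p$ if $\eta_\p$ is unramified and nonzero. For admissible $\p$, the cup-product is a perfect pairing on the plane $H^1(k_\p)$ with values in $H^2(k_\p)\cong\F_p$, and the unramified line $H^1_\nr(k_\p)$ is its own annihilator. Thus, if $\eta$ is inert at $\p$, we have an isomorphism
\begin{equation}\label{symbol}
{}\cup\eta_\p:\ H^1(k_\p)/H^1_\nr(k_\p)\stackrel{\sim}{\lang}H^2(k_\p).
\end{equation}
For a finite set $P$ of admissible places put $\X(P)=H^1(X\sm P,T')$. Let $e=\dim_{\F_p}E/p$.

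\begin{lemma}\label{cft}
Let $P$ and $Q$ be disjoint finite sets of admissible places.
\begin{itemize}
\item[\rm(a)] If $\#P>e$, then $\X(P)\neq0$.
\item[\rm(b)] If $P$ is separating, then $\X(P\cup Q)\to\bigoplus_{\p\in Q}H^1(k_\p)/H^1_\nr(k_\p)$ is onto.
\item[\rm(c)] If $\q$ is admissible and $E\subset k_\q^{\times p}$, then there is an $\eta\in\X(\{\q\})$ which ramifies at $\q$. For $\p\notin T'\cup\{\q\}$, one has $\eta_\p=0$ if and only if $s_\p\in k_\q^{\times p}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{factor}, each id\`ele class has a representative which is a unit at all places outside $T'$, and this representative is unique up to $E$. Class field theory therefore gives
\[
\X(P)=\Hom\Big(\big(\textstyle\prod_{\p\in P}\kappa(\p)^\times/p\big)\big/\im(E),\ \F_p\Big).
\]
The restriction of a character to the factor at $\p\in P$, which has order $p$, is its class in $H^1(k_\p)/H^1_\nr(k_\p)$. The Frobenius of $\p\notin P\cup T'$ corresponds to the image of $s_\p^{-1}$. This proves (a) and (c). If $P$ is separating, then $\prod_{\p\in Q}\kappa(\p)^\times/p$ injects into $(\prod_{\p\in P\cup Q}\kappa(\p)^\times/p)/\im(E)$. Dualizing gives (b).
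\end{proof}

\begin{lemma}\label{cheb}
Let $W\subset k^\times/p$ be a finite subgroup and $\lambda:W\to\F_p$ a linear form. There are infinitely many admissible places $\q$ with
\[
\ker(W\to k_\q^\times/p)=\ker(\lambda).
\]
If $\mu_p\not\subset k$, one can in addition prescribe the values at $\Frob_\q$ of finitely many linearly independent characters in $H^1(k)$.
\end{lemma}

\begin{proof}
The degree of $k'=k(\mu_p)$ over $k$ is prime to $p$, so Kummer theory gives $G(k'(\sqrt[p]{W})|k')=\Hom(W,\mu_p)$. After choosing a generator of $\mu_p$, we may view $\lambda$ as an element of $G(k'(\sqrt[p]{W})|k)$. By the Chebotarev density theorem, the unramified places whose Frobenius class contains $\lambda$ have positive density. Those outside $T'\cup\M$ are as required.

Let $\mu_p\not\subset k$, and let $\ell|k$ be the elementary abelian $p$-extension cut out by the given characters. For $1\neq a\in W$, the extension $k(\sqrt[p]{a})|k$ has degree $p$ and is not Galois, so it does not lie in the abelian extension $\ell k'|k$. Hence $\ell k'\cap k'(\sqrt[p]{W})=k'$. Since $G(\ell k'|k')=G(\ell|k)$, we can extend $\lambda$ to the composite field with arbitrary restriction to $\ell$, and apply the density theorem there.
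\end{proof}

\begin{theorem}\label{aux}
There is a separating set $S_0$ of $2e+5$ places such that the curve $Y_0=(X\sm S_0,\,S\cup T)$ and the group $\Gamma=G_{S_0}^{S\cup T}(k)(p)$ have the following properties.
\begin{itemize}
\item[\rm(a)] $Y_0$ has the $K(\pi,1)$-property.
\item[\rm(b)] $H^1(\Gamma)\cup H^1(\Gamma)=H^2(\Gamma)=H^2(Y_0)$.
\item[\rm(c)] All places of $S_0$ ramify in $k_{S_0}^{S\cup T}(p)$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{The construction.} Applying Lemma~\ref{cheb} to each member of a basis of $\Hom(E/p,\F_p)$, and adding one more admissible place, we obtain a separating set of $e+1$ places. Choose two disjoint such sets $P_1$, $P_2$ and a further admissible place $\rr$. Put $P=P_1\cup P_2\cup\{\rr\}$. By Lemma~\ref{cft}(a), there are nonzero characters $\psi_1\in\X(P_2)$ and $\psi_2\in\X(P_1)$.

By \eqref{factor}, a linear form which vanishes on $E/p$ can take arbitrary values on the $s_\p$. So Lemmas~\ref{cheb} and \ref{cft}(c) provide first an admissible place $\q_1\notin P$, and then an admissible place $\q_2\notin P\cup\{\q_1\}$, with characters $\eta_i\in\X(\{\q_i\})$ of the following local behaviour. The entry in brackets is not yet claimed.
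\[
\begin{array}{c|ccccc}
&P_1&\q_1&\rr&P_2&\q_2\\ \hline
\eta_1&\text{inert}&\text{ramified}&\text{inert}&0&[\,0\,]\\
\eta_2&0&0&\text{inert}&\text{inert}&\text{ramified}
\end{array}
\]
If $\mu_p\not\subset k$, we also require in these choices that
\begin{equation}\label{extra}
\psi_1(\Frob_{\q_1})\neq0,\qquad\psi_2(\Frob_{\q_2})\neq0,\qquad\eta_1(\Frob_{\q_2})=0.
\end{equation}
Lemma~\ref{cheb} permits this: the nonzero characters $\psi_2$ and $\eta_1$ are linearly independent, since only the second ramifies at $\q_1$.

Put $S_0=P\cup\{\q_1,\q_2\}$. Then $\X(S_0)\subset H^1(\Gamma)$. Each $\p\in P$ lies outside one of the separating sets $P_1$, $P_2$, so some character in $\X(P)$ ramifies at $\p$ by Lemma~\ref{cft}(b). As $\eta_i$ ramifies at $\q_i$, this proves (c).

By \eqref{low} and Proposition~\ref{localize}, we have
\[
H^2(\Gamma)\subset H^2(Y_0)=\R,
\]
so cup-products can be computed place by place. The definition of $\R$ contains the following form of the reciprocity law:
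\begin{equation}\label{rec}
\text{if $\mu_p\subset k$, an element of $\R$ with at most one nonzero component is zero.}
\end{equation}
Let $U$ be the span of $\eta_1$ and $\eta_2$.

\medskip
\emph{We have $U\cup U=0$.} Both characters are unramified on $P$, and $\eta_2$ vanishes at $\q_1$. So $\eta_1\cup\eta_2$ vanishes outside $\q_2$. It is therefore zero, by \eqref{rec} if $\mu_p\subset k$ and by \eqref{extra} otherwise. In view of \eqref{symbol}, this also establishes the entry in brackets. For odd $p$, the squares $\eta_i\cup\eta_i$ vanish by anticommutativity. For $p=2$ they vanish by \eqref{rec}, being zero outside $\q_i$.

\medskip
\emph{We have $H^1(\Gamma)\cup U=\R$.} Let $\R_i$ consist of the elements of $\R$ which vanish outside $P_i\cup\{\rr,\q_i\}$. The table shows that $H^1(\Gamma)\cup\eta_i\subset\R_i$.

Conversely, let $z\in\R_i$. Apply Lemma~\ref{cft}(b) to the separating set $P_{3-i}$ and to $Q=P_i\cup\{\rr\}$. Since $\eta_i$ is inert on $Q$, we obtain from \eqref{symbol} a character $\chi\in\X(P)$ such that $\chi\cup\eta_i$ agrees with $z$ on $Q$. Then $z-\chi\cup\eta_i$ vanishes outside $\q_i$. If $\mu_p\subset k$, it is zero by \eqref{rec}. Otherwise it is a multiple of $\psi_i\cup\eta_i$. Indeed, this class vanishes on $Q$, where both factors are unramified, and it is nonzero at $\q_i$ by \eqref{symbol} and \eqref{extra}. Hence $H^1(\Gamma)\cup\eta_i=\R_i$.

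Finally, $\R=\R_1+\R_2$. For if $z\in\R$, a suitable component at $\rr$ completes $(z_\p)_{\p\in P_1\cup\{\q_1\}}$ to an element $z_1\in\R_1$, and then $z-z_1\in\R_2$.

\medskip
This proves (b), and Proposition~\ref{criterion} gives $\cd\Gamma\leq2$. Since also $H^i(Y_0)=0$ for $i\geq3$, the maps $H^i(\Gamma)\to H^i(Y_0)$ are bijective for all $i$. Lemma~\ref{edge} yields (a).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofsec}

Take $S_0$, $Y_0$ and $\Gamma$ from Theorem~\ref{aux}. The places of $S_0$ are admissible, so they avoid $S\cup T\cup\M$. Put
\[
Y=(X\sm(S\cup S_0),T),\qquad K=k_{S_0}^{S\cup T}(p),\qquad L=k_{S\cup S_0}^T(p),
\]
and $G=G(L|k)$, $N=G(L|K)$, $G_\p=G(k_\p(p)|k_\p)$. Inflation identifies $H^i(G_\p)$ with $H^i(k_\p)$ for all $i$ (\cite{NSW}, 7.5.8).

\medskip
\emph{Assertions {\rm(iii)} and {\rm(iv)}, and assertion {\rm(ii)} for $S$.} Since $S$ splits completely in $K$, the profinite space $S(K)$ of places of $K$ above $S$ is isomorphic to $S\times\Gamma$. The free product $\mathcal F$ in (iii) is that of the bundle over $S(K)$ with constant fibre $G_\p$ over $\{\p\}\times\Gamma$. The homomorphism $\varphi:\mathcal F\to N$ is defined by a continuous choice of prolongations to $L$, for instance by means of a continuous section of $G\to\Gamma$. The argument applies to any such choice.

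By the formula for the cohomology of a free product (\cite{NSW}, 4.3.14), restriction to the factors identifies $H^i(\mathcal F)$, for $i\geq1$, with the group of locally constant families of local classes on $S(K)$. This group is
\[
\mathcal B^i=\varinjlim_{k'}\ \bigoplus_{\PP\in S(k')}H^i(k'_\PP),
\]
where $k'$ runs through the finite subextensions of $K|k$.

Apply Lemma~\ref{compare} to the curves $(Y_0)_{k'}$, with $D=S(k')$ and $F=\varnothing$, and pass to the limit. The covering $(Y_0)_K=\widetilde Y_0$ has no higher cohomology by Theorem~\ref{aux}(a). So localization is an isomorphism $H^i(Y_K)\to\mathcal B^i$ for $i\geq1$. The composite
\[
H^i(N)\xrightarrow{\ \phi_i\ }H^i(Y_K)\stackrel{\sim}{\lang}\mathcal B^i=H^i(\mathcal F)
\]
equals $\varphi^*$, since both maps restrict a class to the local groups. By \eqref{low}, $\varphi^*$ is bijective in degree~$1$ and injective in degree~$2$. A homomorphism of pro-$p$-groups with these two properties is an isomorphism (\cite{NSW}, 1.6.15). This is (iii).

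It follows that $\varphi^*$, and hence $\phi_i$, is bijective in every degree. Lemma~\ref{edge} gives (iv).

Each factor $G_\p$ is a retract of $\mathcal F$: map the factors above $\p$ identically to $G_\p$ and all others to~$1$. So $G_\p\to G$ is injective for $\p\in S$, which is (ii) for these places.

\medskip
\emph{Assertion {\rm(ii)} for $S_0$, and the dimension.} Lemma~\ref{compare} places $H^3(Y)$ between $H^3(Y_0)=0$ and $\bigoplus_{\p\in S}H^3(k_\p)=0$. By (iv) we get $H^3(G)=0$. Thus $\cd G\leq2$, and in particular $G$ is torsion-free.

Let $\p\in S_0$. Then $G_\p=I\rtimes\Z_p$, where the inertia group $I$ is isomorphic to $\Z_p$ and Frobenius acts on it by multiplication by $N(\p)$ (\cite{NSW}, 7.5.2). As $N(\p)$ has infinite order in $\Z_p^\times$, the group $I$ is its own centralizer. The image of $I$ in $G$ is torsion-free, and it is nontrivial by Theorem~\ref{aux}(c). So the kernel $J$ of $G_\p\to G$ meets $I$ trivially. The normal subgroups $I$ and $J$ then commute, whence $J\subset I$ and $J=1$. This completes (ii). Since $S_0\neq\varnothing$ and $H^2(G_\p)\neq0$ for $\p\in S_0$, it also shows that $\cd G=2$.

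\medskip
\emph{The cup-product.} By Lemma~\ref{compare}, Theorem~\ref{aux}(b) and (iv), the sequence
\[
H^2(\Gamma)\xrightarrow{\ \mathrm{inf}\ }H^2(G)\lang\bigoplus_{\p\in S}H^2(k_\p)
\]
is exact. Let $z\in H^2(G)$. For $\p\in S$, either $H^2(k_\p)=0$, or $H^2(k_\p)\cong\F_p$ and the cup-product is a perfect pairing on $H^1(k_\p)\neq0$. In both cases $z_\p$ is a product of two local characters. By Proposition~\ref{localize}(a), there are $x,y\in H^1(G)$ with $z_\p=x_\p\cup y_\p$ for all $\p\in S$. Then $z-x\cup y$ comes from $H^2(\Gamma)$, which is spanned by cup-products by Theorem~\ref{aux}(b). This proves (i) and finishes the proof of Theorem~\ref{main}.\qed

\begin{thebibliography}{NSW}

\bibitem[Ef]{Ef} I.~Efrat, \emph{Mild pro-$p$ groups and ordered monoids}. Preprint 2026, arXiv:2604.25789.

\bibitem[FHL]{FHL} J.~Feuerpfeil, O.~Hamza, D.~Lim, \emph{Tame Galois groups, linking numbers and mildness}. Preprint 2026, arXiv:2606.01083.

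\bibitem[Fo]{Fo} P.~Forr\'e, \emph{Strongly free sequences and pro-$p$-groups of cohomological dimension~$2$}. J.~reine angew.\ Math.\ {\bf 658} (2011), 173--192.

\bibitem[FG]{FG} P.~Forr\'e, J.~G\"artner, \emph{A remark on the existence of $K(\pi,1)$'s over the rationals}. Preprint, Heidelberg 2009.

\bibitem[G\"a]{Ga} J.~G\"artner, \emph{Higher Massey products in the cohomology of mild pro-$p$-groups}. J.~Algebra {\bf 422} (2015), 788--820.

\bibitem[La]{La} J.~Labute, \emph{Mild pro-$p$-groups and Galois groups of $p$-extensions of $\Q$}. J.~reine angew.\ Math.\ {\bf 596} (2006), 155--182.

\bibitem[LM]{LM} J.~Labute, J.~Min\'a\v c, \emph{Mild pro-$2$-groups and $2$-extensions of $\Q$ with restricted ramification}. J.~Algebra {\bf 332} (2011), 136--158.

\bibitem[Mi]{Mi} J.~S.~Milne, \emph{Arithmetic Duality Theorems}. Academic Press 1986.

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt, K.~Wingberg, \emph{Cohomology of Number Fields}, 2nd ed. Grundlehren der math.\ Wiss.\ {\bf 323}, Springer 2008.

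\bibitem[S1]{kpi1} A.~Schmidt, \emph{Rings of integers of type $K(\pi,1)$}. Doc.\ Math.\ {\bf 12} (2007), 441--471.

\bibitem[S2]{marked} A.~Schmidt, \emph{\"Uber Pro-$p$-Fundamentalgruppen markierter arithmetischer Kurven}. J.~reine angew.\ Math.\ {\bf 640} (2010), 203--235. English version: \emph{On pro-$p$ fundamental groups of marked arithmetic curves}, arXiv:0806.1863.

\end{thebibliography}

\end{document}
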